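\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbM}{\mathbb M}
\newcommand{\ep}{\epsilon}
\newcommand{\sfI}{\mathsf I}
\newcommand{\sfR}{\mathsf R}
\newcommand{\sfT}{\mathsf T}
\newcommand{\sfG}{\mathsf G}
\newcommand{\sfN}{\mathsf N}
\newcommand{\cali}{\mathcal I}
\newcommand{\calj}{\mathcal J}
\newcommand{\calr}{\mathcal R}
\newcommand{\OP}{\mathcal O_P}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{Local asymptotic normality and efficient adaptive estimation for discretely observed interacting particle systems}
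\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\it Summary}\quad
Local asymptotic normality is proved for the exact likelihood of $N$ interacting, possibly degenerate, diffusions sampled with step $h$, when $N\to\infty$ and $h\to0$ with no relation between the two. The interaction may enter the diffusion coefficient and need not be exchangeable. An adaptive estimator attains the information bound in the same generality.

\section{Introduction}\label{s:intro}

Let $N$ particles $Z^i=(X^i,Y^i)$ with values in $\bbR^{d_X}\times\bbR^{d_Y}$ move according to
\begin{equation}\label{model}
\left\{\begin{array}{ccl}
dX^i_t&=&A^i(Z_t,\theta_2)\,dt+B^i(Z_t,\theta_1)\,dw^i_t\\[2mm]
dY^i_t&=&H^i(X^i_t,Y_t,\theta_3)\,dt,
\end{array}\right.\qquad i=1,\dots,N.
\end{equation}
Here $Z=(Z^1,\dots,Z^N)$, $Y=(Y^1,\dots,Y^N)$, the matrices $B^i$ are square, and the $w^i$ are independent Wiener processes, independent of $Z_0$. The parameter $\theta=(\theta_1,\theta_2,\theta_3)$ is to be estimated from $(Z_{t_j})_{j=0,\dots,n}$, $t_j=jh$, as $N\to\infty$ and $h\to0$. The horizon $T=nh$ may stay fixed. The non-degenerate case $d_Y=0$ is included; everything that involves $Y$, $H$ or $\theta_3$ is then to be deleted.

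Such systems model flocks, opinions and networks of neurons. Their statistics goes back to Kasonga \cite{K}; see also Pavliotis and Zanoni \cite{PZ}. For high-frequency data, Gaussian contrast estimators have been studied by Amorino et al.\ \cite{AHPP} for mean-field systems, by Amorino and Pilipauskait\.e \cite{AP} for kinetic systems, by Iguchi et al.\ \cite{IBP} for hypoelliptic systems, and by Amorino and Sfragara \cite{AS} for graphon interactions. The central limit theorems of \cite{AHPP,IBP} need the balance condition $Nh\to0$.

Optimality of these estimators is a question about the exact likelihood. Local asymptotic normality (LAN) is known for drift parameters under continuous observation, where Girsanov's formula applies; see Della Maestra and Hoffmann \cite{DH} and Nash et al.\ \cite{NPK}. Heidari and Podolskij \cite{HP} obtained LAN for sampled McKean--Vlasov diffusions. That is a different experiment, in which the particles are independent. For the sampled interacting system itself, LAN has to our knowledge remained open, even when $d_Y=0$. Amorino and Sfragara \cite[Section 2.4]{AS} suggest, as a conjecture, that the Fisher information is the inverse of the asymptotic covariance of their contrast estimator.

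The obstacle is the dimension. In fixed dimension, Gobet \cite{G01,G02} and Gloter and Gobet \cite{GG} represent the score by Malliavin calculus and conclude with two-sided Gaussian bounds on the transition density. The constants in such bounds grow exponentially with the dimension. Fukasawa and Ogihara \cite{FO} dispense with these bounds, but their conditions contain high powers of the dimension of one observation.

This paper proves LAN for (\ref{model}), jointly in the three parameters and with the conjectured information. For smooth coefficients with bounded derivatives, no relation between $N$ and $h$ is required. The interaction is restricted only through the row and column sums of a matrix of Lipschitz constants, so that mean-field, graphon and sparse networks are treated together. We also construct an efficient estimator that needs no balance condition. Coefficients of polynomial growth, as in FitzHugh--Nagumo networks, are covered when $N^{\ep_0}h\to0$ for some $\ep_0>0$.

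The starting point is the adaptive quasi-likelihood analysis of Gloter and Yoshida \cite{GY24,GY21} for a single degenerate diffusion; see also Ditlevsen and Samson \cite{DS}. We take from it the joint Gaussian approximation of the rough and smooth increments, the cancellation that separates $\theta_2$ from $\theta_3$, and the improvement of crude initial estimators by means of uniform $L^p$-estimates. Our main step shows that their quasi-score, summed over the particles and centered exactly, is the true score of the system up to a relative error $\sqrt h$, \emph{uniformly in $N$}.

Several other ingredients have a history. Exact centering is the device of Bibby and S{\o}rensen \cite{BS}, and iterated scoring steps appear in Kamatani and Uchida \cite{KU}. Malliavin estimates that are uniform in the number of coordinates go back to Holley and Stroock \cite{HS}. Steering a linearized kinetic equation to zero is the method of Guillin and Wang \cite{GW}, and a feedback that blows up at the terminal time was used for multiplicative noise by Wang \cite{W}.

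Section \ref{s:scheme} describes the estimator and summarizes the results, and Section \ref{s:setting} lists the assumptions. LAN is stated in Section \ref{s:lan} and efficiency in Section \ref{s:eff}. Section \ref{s:net} treats concrete networks. The proofs occupy Sections \ref{s:pscore}--\ref{s:pnet}, and the estimates on which they rest are collected in Section \ref{s:basic}.

\section{The adaptive scheme and its asymptotic properties}\label{s:scheme}

Let $\star$ denote transposition and let $\partial_l=\partial_{\theta_l}$. Put
\[
C^i=B^iB^{i\star},\qquad H^i_x=\partial_{x^i}H^i,\qquad V^i=H^i_xC^iH_x^{i\star}.
\]
We write $M[a,b]=a^\star Mb$ and $M[M']=\Tr(MM'^\star)$, and we often drop the index $i$ in formulas that concern one particle.

In \cite{GY24}, the centered increments $\mathcal D=(\mathcal D_X,\mathcal D_Y)$, scaled by $h^{-1/2}$ and $h^{-3/2}$, are approximated by a Gaussian vector whose covariance $S$ satisfies
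\[
S^{-1}[\mathcal D^{\otimes2}]=C^{-1}[\mathcal D_X^{\otimes2}]+12V^{-1}\big[(\mathcal D_Y-\tfrac12H_x\mathcal D_X)^{\otimes2}\big].
\]
The drift $A$ cancels from $\mathcal D_Y-\frac12H_x\mathcal D_X$; this is the content of Lemma 9.3 there. We therefore use the residuals
\begin{equation}\label{resid}
\alpha^i_j=\frac{\Delta_jX^i-hA^i}{h^{1/2}},\qquad
\beta^i_j=\sqrt{12}\,\frac{\Delta_jY^i-hH^i-\frac h2H^i_x\Delta_jX^i}{h^{3/2}},
\end{equation}
where $\Delta_jX=X_{t_j}-X_{t_{j-1}}$ and the coefficients are evaluated at $(Z_{t_{j-1}},\theta)$. The quasi-score of particle $i$ is $g^i(z,\theta;\alpha,\beta)=(g_1,g_2,g_3)$, with
\begin{align*}
g_1&=\tfrac12\big(C^{-1}(\partial_1C)C^{-1}\big)[\alpha^{\otimes2}-C]+\tfrac12\big(V^{-1}(\partial_1V)V^{-1}\big)[\beta^{\otimes2}-V],\\
g_2&=C^{-1}[\partial_2A,\alpha],\qquad g_3=\sqrt{12}\,V^{-1}[\partial_3H,\beta].
\end{align*}
For independent $\alpha\sim N(0,C)$ and $\beta\sim N(0,V)$, it has mean zero and covariance $\sfI^i(z,\theta)=\diag(\sfI_{11},\sfI_{22},\sfI_{33})$, where
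\begin{equation}\label{info}
\begin{gathered}
\sfI_{11}=\tfrac12\Tr\{C^{-1}(\partial_1C)C^{-1}\partial_1C\}+\tfrac12\Tr\{V^{-1}(\partial_1V)V^{-1}\partial_1V\},\\
\sfI_{22}=\partial_2A^\star C^{-1}\partial_2A,\qquad \sfI_{33}=12\,\partial_3H^\star V^{-1}\partial_3H .
\end{gathered}
\end{equation}
Let $g^i_j(\theta)=g^i(Z_{t_{j-1}},\theta;\alpha^i_j,\beta^i_j)$ and $m^i(z,\theta)=E_\theta[g^i_j(\theta)\,|\,Z_{t_{j-1}}=z]$. Let $\bbA_N=(Nn)^{-1}\sum_{j=1}^n\sum_{i=1}^N$ be the average over steps and particles. Inside $\bbA_N$, functions of $z$ are evaluated at $Z_{t_{j-1}}$. Define
\[
\bbM_N(\theta)=\sqrt{Nn}\,\bbA_N[g(\theta)-m(\theta)],\qquad \Gamma_N(\theta)=\bbA_N[\sfI(\theta)],
\]
\[
a_N=(Nn)^{-1/2}\diag\big(I,\;h^{-1/2}I,\;h^{1/2}I\big).
\]

The estimator is built as follows.
\begin{enumerate}[(Step 1)]
\item Let $\wh\theta^{\,0}=(\wh\theta^{\,0}_1,\wh\theta^{\,0}_2,\wh\theta^{\,0}_3)$ consist of minimizers of
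\[
\bbA_N\big|h^{-1}(\Delta X)^{\otimes2}-C(\theta_1)\big|^2,\quad
\bbA_N\big|h^{-1}\Delta X-A(\theta_2)\big|^2,\quad
\bbA_N\big|h^{-1}\Delta Y-H(\theta_3)\big|^2 .
\]
\item Compute $\wh\Gamma=\Gamma_N(\wh\theta^{\,0})$.
\item Starting from $\wh\theta^{\,0}$, apply $\lceil\log(Nn)\rceil$ times the map
\begin{equation}\label{newton}
\theta\mapsto\theta+a_N\wh\Gamma^{-1}\bbM_N(\theta),
\end{equation}
and call the result $\wh\theta_N$. If $\wh\Gamma$ is singular or an iterate leaves the parameter space, set $\wh\theta_N=\wh\theta^{\,0}$.
\end{enumerate}

Let $\theta^*$ be the true value and let $\Gamma$ be the limit of $\Gamma_N(\theta^*)$. Theorem \ref{t:lan} shows that the experiment is LAN with rate $a_N$, central sequence $\bbM_N(\theta^*)$ and information $\Gamma$. Theorem \ref{t:eff} shows that $a_N^{-1}(\wh\theta_N-\theta^*)\to^dN(0,\Gamma^{-1})$.

\section{Setting and assumptions}\label{s:setting}

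The parameter space is $\Theta=\Theta_1\times\Theta_2\times\Theta_3\subset\bbR^{\sf p}$, with bounded, open and convex factors, and $\theta^*\in\Theta$. The minima in Step 1 are taken over the closures. The law of the sample is $P_\theta$. The coefficients, the law of $Z_0$, the numbers $h$ and $n$, and the number $L\ge1$ below may all depend on $N$. Throughout,
\begin{equation}\label{regime}
N\to\infty,\qquad \inf_NT>0,\qquad L^k\,(h+N^{-1})\to0\quad\text{for every }k\ge0 .
\end{equation}
In the main case $L$ is constant, and the last condition only says that $h\to0$. A growing $L$ is needed for Theorem \ref{t:poly} alone. The letter $K$ stands for constants that do not depend on $N$, $z$ or $\theta$.

For a function $f$ of $z=(z^1,\dots,z^N)$, write $\nabla_k=\partial_{z^k}$ and
\[
|f|_r=\sum_{l=0}^r\ \sum_{k_1,\dots,k_l}\sup_z|\nabla_{k_1}\cdots\nabla_{k_l}f(z)|,\qquad
\langle z\rangle_q=\frac1N\sum_{i=1}^N(1+|z^i|)^q .
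\]
By Leibniz's rule, $|ff'|_r\le K|f|_r|f'|_r$. For a matrix-valued $f$, $|f^{-1}|_r$ is bounded by a polynomial in $|f|_r$ and $\sup|f^{-1}|$. Neither bound involves $N$.

\begin{description}
\item[{[A1]}] {\bf(i)} There is a nonnegative matrix $(\kappa_{ik})$, all of whose row sums and column sums are at most $L$, such that for $F\in\{A,B,H\}$, $0\le l\le3$ and $\theta\in\ol\Theta$,
\[
|\partial_\theta^lF^i(0,\theta)|\le L,\qquad |\nabla_k\partial_\theta^lF^i(\cdot,\theta)|_3\le\kappa_{ik}.
\]
The derivatives involved are continuous in $(z,\theta)$.

{\bf(ii)} $|B^i|+|(C^i)^{-1}|+|(V^i)^{-1}|\le L$ everywhere.

\item[{[A2]}] The law of $Z_0$ does not depend on $\theta$. For every $q$ there is $K$ such that $E_\theta\langle Z_t\rangle_q\le KL^K$ for $t\le T$ and $\theta\in\Theta$.

\item[{[A3]}] Under $\theta^*$, $\Gamma_N(\theta^*)$ converges in probability to a deterministic positive definite matrix $\Gamma$.

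\item[{[A4]}] Let $(F_1,F_2,F_3)=(C,A,H)$. There is $\chi>0$ such that, with probability tending to one under $\theta^*$,
\[
\bbA_N|F_l(\theta_l)-F_l(\theta_l^*)|^2\ge\chi|\theta_l-\theta_l^*|^2\qquad(\theta_l\in\ol\Theta_l,\ l=1,2,3).
\]
\end{description}

Mean-field interaction corresponds to $\kappa_{ik}=K(1_{\{i=k\}}+N^{-1})$. We shall often use Schur's test: a matrix whose absolute row and column sums are at most $L$ has norm at most $L$ on every $\ell^p$. Together with Gronwall's lemma, it shows that the bound in [A2] holds if $L$, $T$ and all $E\langle Z_0\rangle_q$ are bounded. Condition [A4] is used only for the estimator. All four conditions are verified for graphon models in Section \ref{s:net}.

\section{The exact score and local asymptotic normality}\label{s:lan}

The first theorem identifies the score of the sample.

\begin{theorem}\label{t:score}
Assume $[A1]$ and $[A2]$. There is $K$ such that the following holds for all large $N$. Let $\theta$ and $\theta+a_Nu$ lie in $\Theta$, and put $\theta(t)=\theta+ta_Nu$. Then there are random variables $\calr(t)$ with
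\[
E_{\theta(t)}\big[\calr(t)^2\big]\le KL^K\,h\,|u|^2
\]
such that, for every bounded Borel function $\varphi$ of the sample and every $t\in[0,1]$,
\begin{equation}\label{scoreid}
E_{\theta(t)}[\varphi]-E_\theta[\varphi]=\int_0^tE_{\theta(s)}\Big[\varphi\,\big\{u^\star\bbM_N(\theta(s))+\calr(s)\big\}\Big]ds .
\end{equation}
\end{theorem}

\begin{theorem}\label{t:lan}
Assume $[A1]$, $[A2]$ and $[A3]$. Then, under $\theta^*$,
\begin{description}
\item[(a)] $\bbM_N(\theta^*)\to^dN(0,\Gamma)$;
\item[(b)] for every bounded sequence $u=u_N$ in $\bbR^{\sf p}$,
\[
\log\frac{dP_{\theta^*+a_Nu}}{dP_{\theta^*}}=u^\star\bbM_N(\theta^*)-\frac12\Gamma[u,u]+o_P(1).
\]
\end{description}
\end{theorem}

The proofs are in Sections \ref{s:pscore} and \ref{s:plan}.

\begin{remark}\rm
In one step, the Gaussian approximation makes an error of order $\sqrt h$ for each particle. The means of these errors add up over the particles, and this is the source of balance conditions. A score, however, has conditional mean zero, so that only the fluctuations of the errors matter. We show that these are of order $\sqrt{Nh}$, whereas the score of one step is of order $\sqrt N$.
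\end{remark}

\section{Efficiency of the adaptive estimator}\label{s:eff}

Let ${\sf Z}\sim N(0,\Gamma^{-1})$, and let $\ell\ge0$ be a loss function whose sublevel sets are closed, convex and symmetric. By Theorem \ref{t:lan} and the H\'ajek--Le Cam theorem \cite[Section 3.11]{VW}, every sequence of estimators $\wt\theta_N$ satisfies
\begin{equation}\label{minimax}
\sup_{U}\ \liminf_{N\to\infty}\ \max_{u\in U}E_{\theta^*+a_Nu}\Big[\ell\big(a_N^{-1}(\wt\theta_N-\theta^*)-u\big)\Big]\ \ge\ E[\ell({\sf Z})],
\end{equation}
where $U$ runs over the finite subsets of $\bbR^{\sf p}$.

\begin{theorem}\label{t:eff}
Assume $[A1]$--$[A4]$. Then
\begin{description}
\item[(a)] $a_N^{-1}(\wh\theta_N-\theta^*)-\Gamma^{-1}\bbM_N(\theta^*)\to0$ in probability under $\theta^*$;
\item[(b)] for every $u$, $a_N^{-1}(\wh\theta_N-\theta^*)-u\to^d{\sf Z}$ under $\theta^*+a_Nu$. In particular, $\wh\theta_N$ gives equality in $(\ref{minimax})$ for bounded continuous $\ell$.
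\end{description}
\end{theorem}

Section \ref{s:peff} contains the proof.

\begin{remark}\rm
The centering $m^i$ involves only the first two conditional moments of the increment of one particle. These are in general not available in closed form, and we do not study their numerical approximation. We also do not claim the convergence of moments that \cite{GY24} obtains for a single diffusion.
\end{remark}

\section{Mean-field, graphon and superlinear networks}\label{s:net}

Let $\lambda_{ik}\ge0$ be known weights whose row and column sums are bounded uniformly in $N$. Consider coefficients of the form
\begin{equation}\label{network}
F^i(z,\theta)=F\Big(z^i,\ \sum_k\lambda_{ik}\psi_F(z^i,z^k,\theta),\ \theta\Big),\qquad F\in\{A,B,H\}.
\end{equation}
The functions $F$ and $\psi_F$ do not depend on $N$, are smooth up to the boundary of $\Theta$, and involve only the appropriate component of $\theta$. The function $\psi_H$ depends on $(z^i,z^k)$ only through $(y^i,y^k)$.

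\begin{description}
\item[{[B]}] The derivatives of $\psi_F$ of positive order are bounded. So are the derivatives of $F$ that contain at least one differentiation in the first two arguments, and so are $B$, $C^{-1}$ and $V^{-1}$.
\end{description}

Under [B], the chain rule gives [A1] with constant $L$ and $\kappa_{ik}=K(1_{\{i=k\}}+\lambda_{ik})$. This includes nearest-neighbour interaction on graphs of bounded degree.

In the graphon model, $\lambda_{ik}=N^{-1}\sfG(i/N,k/N)$ for a continuous $\sfG\ge0$ on $[0,1]^2$. The mean-field model is the case $\sfG\equiv1$. The limit particle $\bar Z^a$ with label $a\in[0,1]$ solves the one-particle equation with coefficients
\[
\bar F(a,t,z,\theta)=F\Big(z,\ \int_0^1\!\!\int \sfG(a,b)\,\psi_F(z,z',\theta)\,\mu^b_t(dz')\,db,\ \theta\Big)
\]
at $\theta=\theta^*$, where $\mu^b_t$ is the law of $\bar Z^b_t$. Let $\bar\sfI(a,t,z)$ be given by (\ref{info}) for these coefficients at $\theta^*$. The laws $\mu^b_t$ are held fixed when $\theta$ varies.

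\begin{proposition}\label{p:graphon}
Consider the graphon model under $[B]$, with $T$ fixed and with i.i.d.\ initial values whose law is fixed and has all moments. Then $[A1]$ and $[A2]$ hold with constant $L$, and
\[
\Gamma_N(\theta^*)\to^p\Gamma=\frac1T\int_0^T\!\!\int_0^1E\big[\bar\sfI(a,t,\bar Z^a_t)\big]\,da\,dt .
\]
Thus $[A3]$ holds if $\Gamma$ is positive definite. Condition $[A4]$ holds if in addition
\[
\int_0^T\!\!\int_0^1E\big|\bar F_l(a,t,\bar Z^a_t,\theta_l)-\bar F_l(a,t,\bar Z^a_t,\theta^*_l)\big|^2da\,dt>0\qquad(\theta_l\in\ol\Theta_l\setminus\{\theta_l^*\},\ l=1,2,3).
\]
\end{proposition}

For $d_Y=0$, $\Gamma$ is the information matrix of the Gaussian Euler contrast, and $(T\Gamma)^{-1}$ is the asymptotic covariance found in \cite{AHPP} at the rates $\sqrt{N/h}$ and $\sqrt N$. Theorem \ref{t:lan} therefore shows that this covariance is optimal and confirms the conjecture of \cite{AS} under our regularity conditions.

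\begin{theorem}\label{t:poly}
Consider $(\ref{network})$ with $T$ fixed. Suppose that $F$, $\psi_F$, all their derivatives and $C^{-1}$ grow at most polynomially, uniformly in $\theta$. Suppose that $H^i=H^i_0(y,\theta_3)+H_1(\theta_3)x^i$, where $H_1$ has full row rank on $\ol\Theta_3$. Suppose further that the law of $Z_0$ is free of $\theta$, that
\[
\sup_{N,\theta}\frac1N\sum_iE_\theta\Big[\sup_{t\le T}|Z^i_t|^q\Big]<\infty\quad\text{for all }q,
\]
and that $N^{\ep_0}h\to0$ for some $\ep_0>0$. Then the conclusions of Theorem \ref{t:lan} hold under $[A3]$, and those of Theorem \ref{t:eff} hold under $[A3]$ and $[A4]$. Here $m$ is computed from the truncated system of Section \ref{s:pnet}.
\end{theorem}

Diffusively coupled FitzHugh--Nagumo neurons and Langevin particles in a polynomial potential have coefficients of this form.

\section{Proof of Theorem \ref{t:score}}\label{s:pscore}

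\subsection{One step on the unit time scale}

Fix $\theta$, a starting point $z=(x,y)$ and a vector $u$. Everything is linear in $u$, so let $|u|\le1$. Put $\ep=\sqrt h$. After the time change $t=hs$, one step of (\ref{model}) reads
\begin{equation}\label{step}
X_s=x+h\int_0^sA(Z_r)dr+\ep\int_0^sB(Z_r)dw_r,\qquad Y_s=y+h\int_0^sH(Z_r)dr
\end{equation}
for $s\in[0,1]$. Here $w$ is a standard Wiener process in $\bbR^{Nd_X}$, the vectors $A$ and $H$ are stacked, and $B$ and $H_x$ are block diagonal. Unless stated otherwise, a coefficient without argument is evaluated at $z$.

Let $D$ be the Malliavin derivative and $\delta$ the divergence, and put $\|F\|_{1,p}=\|F\|_p+\|\,|DF|\,\|_p$. Derivatives are measured in the norm of $L^2([0,1];\bbR^{Nd_X})$ and of its tensor square. We use two inequalities that do not involve the dimension:
\begin{equation}\label{two}
E[\delta(v)^2]\le E|v|^2+E|Dv|^2,\qquad \mathrm{Var}\,F\le E|DF|^2 .
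\end{equation}
They hold for $v$ and $F$ in $\mathbb D^{1,2}$. The first is \cite[Proposition 1.3.1]{Nu}, and the second follows from the Clark--Ocone formula.

An \emph{array} is a family $F=(F^i)_{i\le N}$ of random vectors or matrices of fixed size. An array of matrices acts as a block diagonal matrix. We write $F=O(b)$ if for every $p\ge2$ there is $K$ such that, for all large $N$,
\[
\frac1N\sum_i\|F^i\|_{1,p}^p\le KL^K\langle z\rangle_K\,b^p .
\]
For a block matrix $\Phi=(\Phi^{ik})$, we write $\Phi=O_S(b)$ if, in the same sense, the row and column sums of $(\|\Phi^{ik}\|_{1,p})$ are at most $KL^Kb$. For processes, $\|\cdot\|_{1,p}$ is replaced by $\sup_s\|\cdot\|_{1,p}$. All bounds are uniform in $z$, $\theta$ and $u$. H\"older's inequality and Schur's test give
\begin{equation}\label{rules}
\begin{gathered}
O(b)\,O(b')=O(bb'),\qquad O_S(b)\,O(b')=O(bb'),\\
O_S(b)\,O_S(b')=O_S(bb'),\qquad O_S(b)^\star=O_S(b).
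\end{gathered}
\end{equation}
The first product is taken particle by particle, and the second is a matrix applied to a vector.

Let $\wt\partial=(\partial_1,\ep^{-1}\partial_2,\ep\partial_3)$, so that the derivative along $a_Nu$ is $(Nn)^{-1/2}\wt\partial[u]$. Put $\dot B=\partial_1B[u_1]$, $\dot A=\partial_2A[u_2]$ and $\dot H=\partial_3H[u_3]$. In the splitting $z=(x,y)$, let $\sfT=\diag(\ep I,\ep^3I)$ and $\iota=\binom I0$. Define
\[
J_{r,s}=\sfT^{-1}\frac{\partial Z_s}{\partial Z_r}\sfT,\qquad
\eta_s=\sfT^{-1}\wt\partial Z_s[u],\qquad
\Xi_r=\sfT^{-1}D_rZ_1=J_{r,1}\,\iota\,B(Z_r);
\]
see \cite[Sections 2.2--2.3]{Nu}. The columns $(\xi,\zeta)$ of $J_{r,\cdot}$ solve
\begin{equation}\label{lin}
\begin{aligned}
d\xi&=h(A_x\xi+hA_y\zeta)\,ds+\ep(B_x\xi+hB_y\zeta)\,dw,\\
d\zeta&=(H_x\xi+hH_y\zeta)\,ds,
\end{aligned}
\end{equation}
with coefficients at $Z_s$. Here $B_x\xi$ is the derivative of $B$ in the direction $\xi$. The process $\eta$ starts from $0$ and solves (\ref{lin}) with $\dot A(Z_s)ds+\dot B(Z_s)dw$ added to the first line and $\dot H(Z_s)ds$ to the second.

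We also need the Gaussian counterparts of these objects. Let $e(s)=\sqrt{12}(\frac12-s)$, $\gamma_0=w_1$ and $\gamma_1=\int_0^1e\,dw$. Then $\gamma_0$ and $\gamma_1$ are independent standard Gaussian vectors, and $\int_0^1w_sds=\gamma_0/2+\gamma_1/\sqrt{12}$. Put $W=H_xB$, so that $V=WW^\star$, and
\[
\bar\Xi_r=\begin{pmatrix}B\\(1-r)W\end{pmatrix},\qquad
\bar\eta=\begin{pmatrix}\dot B\gamma_0+\dot A\\ \frac12H_x(\dot B\gamma_0+\dot A)+\frac1{\sqrt{12}}H_x\dot B\gamma_1+\dot H\end{pmatrix}.
\]
Let $(\alpha,\beta)$ be the residuals (\ref{resid}) of the step (\ref{step}). Write
\[
g^i=g^i(z,\theta;\alpha^i,\beta^i),\qquad \bar g^i=g^i(z,\theta;B^i\gamma^i_0,W^i\gamma^i_1).
\]
Lemma \ref{l:basic}, whose proof uses only the present subsection, shows that $(\alpha,\beta)$, $\eta_1$ and $\Xi_r$ are within order $\ep$ of $(B\gamma_0,W\gamma_1)$, $\bar\eta$ and $\bar\Xi_r$.

\subsection{The quasi-score as a divergence}

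\begin{lemma}\label{l:v0}
There is a process $v^0=O(1)$ such that
\[
\int_0^1\bar\Xi_rv^0_r\,dr=\bar\eta,\qquad \delta(v^0)=\sum_iu^\star\bar g^i .
\]
\end{lemma}

\begin{proof}
All matrices in this proof are deterministic and block diagonal. Let $\Pi=W^\star V^{-1}W$, an orthogonal projection with $W\Pi=W$. Put
\[
Q_0=B^{-1}\dot B,\qquad Q_1=\Pi Q_0-(I-\Pi)Q_0^\star\Pi,
\]
\[
v^0_r=Q_0\gamma_0+B^{-1}\dot A+e(r)\big(Q_1\gamma_1+\sqrt{12}\,W^\star V^{-1}\dot H\big).
\]
We have $\int_0^1e=0$, $\int_0^1(1-r)e(r)dr=1/\sqrt{12}$ and $WQ_1=WQ_0=H_x\dot B$. This gives the first identity.

The functions $1$ and $e$ are orthonormal, and $Q_1-\Pi Q_0\Pi$ is antisymmetric. Hence
\[
\delta(v^0)=\big(\gamma_0^\star Q_0\gamma_0-\Tr\,Q_0\big)+\big(\gamma_1^\star\Pi Q_0\Pi\gamma_1-\Tr\,\Pi Q_0\Pi\big)+\gamma_0^\star B^{-1}\dot A+\sqrt{12}\,(W\gamma_1)^\star V^{-1}\dot H .
\]
Since $\partial_1C[u_1]=B(Q_0+Q_0^\star)B^\star$ and $\partial_1V[u_1]=W(Q_0+Q_0^\star)W^\star$, the two brackets add up to $\sum_iu_1^\star\bar g^i_1$. The last two terms are $\sum_iu_2^\star\bar g_2^i$ and $\sum_iu_3^\star\bar g_3^i$.
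\end{proof}

The antisymmetric part of $Q_1$ matters when $d_Y<d_X$. It removes from $\delta(v^0)$ the variables $(I-\Pi)\gamma_1$, which the sample does not reveal.

\subsection{A right inverse that is uniform in $N$}

The process $v^0$ reproduces $\eta_1$ only up to $O(\ep)$. When $N$ is much larger than $1/h$, some particles make atypical excursions in every step, so the Malliavin matrix need not be close to its Gaussian counterpart in operator norm. The next lemma corrects the error exactly without inverting that matrix.

\begin{lemma}\label{l:v1}
For every random vector $\rho=O(b)$ in $\bbR^{N(d_X+d_Y)}$, there is a process $v^1=O(b)$ such that $\int_0^1\Xi_rv^1_r\,dr=\rho$.
\end{lemma}

\begin{proof}
In this proof the coefficients are evaluated along $Z$. Let $\sfR=H_x^\star(H_xH_x^\star)^{-1}$, a block diagonal right inverse of $H_x$. Its $i$-th block depends on $x$ only through $x^i$. By It\^o's formula,
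\[
d\sfR=\ep\,\sfR_x[B\,dw]+h\,\mathcal L\sfR\,ds,
\]
where $\mathcal L$ is the generator of (\ref{model}) and the martingale part of the $i$-th block involves only $w^i$. By [A1], $|\sfR^i|_3\le KL^K$ and $|\nabla_k\sfR^i|_2\le KL^K\kappa_{ik}$. With Lemma \ref{l:incr}, this gives $\mathcal L\sfR=O(1)$.

Put $\tau=1-s$. Define adapted matrix processes $\Phi'$ and $\Phi''$ on $[0,1)$ by $\Phi''_0=(0,I)$, $\Phi'_0=(I,0)+3\sfR\Phi''_0$ and, column by column,
\begin{align}
d\Phi'&=\ep\big\{B_x(\Phi'-3\sfR\Phi'')+h\tau B_y\Phi''\big\}dw+3\ep\,\sfR_x[B\,dw]\,\Phi'',\label{fb1}\\
\tau\,\frac{d\Phi''}{ds}&=H_x\Phi'-\Phi''+h\tau H_y\Phi''.\label{fb2}
\end{align}
Equation (\ref{fb2}) is equivalent to
\[
\Phi''_s=\tau\Phi''_0+\int_0^s\frac{1-s}{(1-r)^2}\big\{H_x\Phi'_r+h(1-r)H_y\Phi''_r\big\}dr ,
\]
and the kernel here has total mass $s\le1$. Lemma \ref{l:linear} therefore applies on every $[0,s_0]$ with $s_0<1$, with constants free of $s_0$. It gives $\Phi',\Phi''=O_S(1)$.

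Now set
\[
\xi=\tau(\Phi'-3\sfR\Phi''),\qquad \zeta=\tau^2\Phi''.
\]
The matrix $\binom\xi\zeta$ equals $I$ at $s=0$ and tends to $0$ in every $L^p$ as $s\to1$. By (\ref{fb2}) and $H_x\sfR=I$,
\[
\frac{d\zeta}{ds}=\tau H_x\Phi'-3\tau\Phi''+h\tau^2H_y\Phi''=H_x\xi+hH_y\zeta,
\]
which is the second line of (\ref{lin}). The process $\Phi''$ has finite variation. By (\ref{fb1}), the martingale part of $d\xi$ is thus $\ep(B_x\xi+hB_y\zeta)dw$. So $\xi$ satisfies the first line of (\ref{lin}) with an additional drift $G_s\,ds$, where
\[
G=-(\Phi'-3\sfR\Phi'')-3\sfR\big(H_x\Phi'-\Phi''+h\tau H_y\Phi''\big)-h(A_x\xi+hA_y\zeta)-3h\tau(\mathcal L\sfR)\Phi''.
\]
No negative power of $\tau$ remains. The first three terms are $O_S(1)$, and the last is an $O(1)$ array times an $O_S(1)$ matrix. By (\ref{rules}), $G$ maps $O(b)$ vectors to $O(b)$ processes.

Variation of constants gives
\[
J_{0,s}^{-1}\binom{\xi_s}{\zeta_s}=I+\int_0^sJ_{0,r}^{-1}\iota\,G_r\,dr .
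\]
Letting $s\to1$, we obtain $\int_0^1J_{0,r}^{-1}\iota G_rdr=-I$. Since $\Xi_r=J_{0,1}J_{0,r}^{-1}\iota B(Z_r)$, the process
\[
v^1_r=-B(Z_r)^{-1}G_r\,J_{0,1}^{-1}\rho
\]
satisfies $\int_0^1\Xi_rv^1_rdr=\rho$. It is $O(b)$ because $J_{0,1}^{-1}=O_S(1)$ by Lemma \ref{l:basic}(c).
\end{proof}

\subsection{Passage to the observed residuals}

\begin{lemma}\label{l:var}
$E\big|\sum_i(g^i-m^i)-\sum_i\bar g^i\big|^2\le KL^K\langle z\rangle_K\,Nh$.
\end{lemma}

\begin{proof}
Since $E\bar g^i=0$ and $Eg^i=m^i$, it suffices to bound the variance of $F=\sum_iu^\star(g^i-\bar g^i)$. The pair $(\alpha,\beta)$ is an affine function of $\sfT^{-1}Z_1$, with linear part
\[
\mathsf U=\begin{pmatrix}I&0\\-\sqrt3\,H_x&\sqrt{12}\,I\end{pmatrix}.
\]
Thus $D_r(\alpha,\beta)=\mathsf U\Xi_r$. Direct computation gives $D_r(B\gamma_0,W\gamma_1)=\mathsf U\bar\Xi_r$.

Let $q$ and $\bar q$ be the arrays of gradients of $u^\star g^i(z,\theta;\cdot)$ at $(\alpha^i,\beta^i)$ and at $(B^i\gamma_0^i,W^i\gamma_1^i)$. The gradient is affine with $O(1)$ coefficients. By Lemma \ref{l:basic}(a), $q=O(1)$ and $q-\bar q=O(\ep)$. Lemma \ref{l:basic}(c) and (\ref{rules}) now give, uniformly in $r$,
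\[
D_rF=(\Xi_r-\bar\Xi_r)^\star\mathsf U^\star q+\bar\Xi_r^\star\mathsf U^\star(q-\bar q)=O(\ep).
\]
The second inequality in (\ref{two}) completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:score}}

By Lemmas \ref{l:v0} and \ref{l:basic},
\[
\rho:=\eta_1-\int_0^1\Xi_rv^0_r\,dr=(\eta_1-\bar\eta)-\int_0^1(\Xi_r-\bar\Xi_r)v^0_r\,dr=O(\ep).
\]
Let $v^1=O(\ep)$ be given by Lemma \ref{l:v1}, and put $\mathcal S=\delta(v^0+v^1)$. Then $\wt\partial Z_1[u]=\int_0^1D_rZ_1\,(v^0_r+v^1_r)dr$. By duality,
\begin{equation}\label{ibp}
\wt\partial E[f(Z_1)][u]=E[f(Z_1)\,\mathcal S]\qquad(f\in C^1_b).
\end{equation}
The first inequality in (\ref{two}) gives $E[\delta(v^1)^2]\le KL^K\langle z\rangle_KNh$. With Lemmas \ref{l:v0} and \ref{l:var}, we conclude that
\begin{equation}\label{onestep}
\mathcal S=\sum_iu^\star(g^i-m^i)+\mathsf r,\qquad E[\mathsf r]=0,\qquad E[\mathsf r^2]\le KL^K\langle z\rangle_K\,Nh .
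\end{equation}
For fixed $N$, $\mathcal S$ is continuous in $(z,\theta)$ as an element of $L^2$, so it has a jointly measurable version. Let $\mathcal S_j$ and $\mathsf r_j$ be these variables for the $j$-th step, with $z=Z_{t_{j-1}}$.

Let $\varphi$ be a $C^1_b$ function of the sample. Give each of the $n$ steps its own copy of the parameter. Then $E[\varphi]$ is a $C^1$ function of the $n$ copies. The conditional expectation of $\varphi$ given $Z_{t_0},\dots,Z_{t_j}$ is a $C^1_b$ function of $Z_{t_j}$ that does not involve the $j$-th copy. Apply (\ref{ibp}) to it, use the Markov property, and sum over $j$. This yields
\[
\frac d{dt}E_{\theta(t)}[\varphi]=(Nn)^{-1/2}\sum_jE_{\theta(t)}[\varphi\,\mathcal S_j].
\]
Hence (\ref{scoreid}) holds with $\calr=(Nn)^{-1/2}\sum_j\mathsf r_j$. The $\mathsf r_j$ are martingale differences, so the bound on $\calr$ follows from (\ref{onestep}) and [A2]. Both sides of (\ref{scoreid}) are integrals of $\varphi$ against finite signed measures, and the identity therefore extends to bounded Borel $\varphi$. \qed

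\section{Proof of Theorem \ref{t:lan}}\label{s:plan}

The data are now generated under $\theta^*$, and only the $L^p$-part of the symbol $O(b)$ is used. We write $\OP(b)$ for a quantity that is $O_P(L^Kb)$ for some $K$. By [A2], if an array $F$ is $O(b)$ in each step, then $\bbA_N|F|=\OP(b)$. Put
\[
b_N=(\ep+N^{-1/2})^{1/2},\qquad |\theta|_*=|\theta_1|+|\theta_2|+\ep^{-1}|\theta_3|,\qquad U_N=\{\theta:|\theta-\theta^*|_*\le b_N\}.
\]
By (\ref{regime}), $\OP(b_N)=o_P(1)$.

\subsection{Averages of the noise}

With coefficients evaluated at $\theta^*$, let
\[
\mathsf e_1=h^{-1}(\Delta X)^{\otimes2}-C,\qquad \mathsf e_2=h^{-1}\Delta X-A,\qquad \mathsf e_3=\ep^{-1}(h^{-1}\Delta Y-H).
\]

\begin{lemma}\label{l:noise}
Let $f^i(z,\theta)$ be $C^1$ in $\theta$, with $\sup_\theta(|f|+|\partial_\theta f|)=O(1)$. Then $\sup_\theta|\bbA_Nf(\theta)[\mathsf e_l]|=\OP(b_N^2)$ for $l=1,2,3$.
\end{lemma}

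\begin{proof}
By Lemmas \ref{l:incr} and \ref{l:basic}(a), in each step
\[
\mathsf e_1=(B\gamma_0)^{\otimes2}-C+O(\ep),\quad
\mathsf e_2=\frac1\ep\int_0^1B(Z_s)dw_s+O(\ep),\quad
\mathsf e_3=W\!\int_0^1w_sds+O(\ep).
\]
The remainders contribute $\OP(\ep)$. For $l=1,3$, the leading terms are martingale differences when the pairs $(j,i)$ are ordered lexicographically. For $l=2$, their weighted average is $(NT)^{-1}$ times a sum of stochastic integrals over $[0,T]$ against the independent processes $w^i$.

By Burkholder's inequality, these averages and their $\theta$-derivatives have $L^p$-norm at most $KL^K(NT)^{-1/2}$. Sobolev's inequality on $\Theta$, with $p>{\sf p}$, transfers the bound to the supremum over $\theta$.
\end{proof}

\subsection{Convergence of $\partial_\theta\bbM_N(\theta)a_N$}

\begin{lemma}\label{l:center}
Uniformly in $\theta$, we have $\wt\partial m=O(\ep)$, $\partial_1m_2=O(h)$ and $\ep\partial_3m_2=O(h)$.
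\end{lemma}

\begin{proof}
Here the step (\ref{step}) is run with the parameter $\theta$ itself. We have
\[
\ep^{-1}m_2=C^{-1}\Big[\partial_2A,\ \int_0^1E[A(Z_s)-A(z)]\,ds\Big].
\]
The differences $A(Z_s)-A(z)$ and $\partial_2A(Z_s)-\partial_2A(z)$ are $O(\ep)$, and so is $\wt\partial Z_s[u]=\sfT\eta_s$. Hence the derivatives $\partial_1$, $\partial_2$ and $\ep\partial_3$ of $\ep^{-1}m_2$ are $O(\ep)$. This proves the claims on $m_2$.

Now let $l=1,3$. Then $m_l=E[g_l-\bar g_l]$. As a polynomial in $(\alpha,\beta)$, $g_l$ has coefficients free of $\theta_2$, so their $\wt\partial$-derivatives are $O(1)$. In view of Lemma \ref{l:basic}(a), it remains to show that the total derivative $\wt\partial[u]$ of $(\alpha,\beta)-(B\gamma_0,W\gamma_1)$ is $O(\ep)$. By Lemma \ref{l:basic}(b),
\begin{align*}
\wt\partial\alpha[u]&=\eta^X_1-\dot A=\dot B\gamma_0+O(\ep),\\
\wt\partial\beta[u]&=\sqrt{12}\big\{\eta^Y_1-\dot H-\tfrac12H_x\eta^X_1-\tfrac12\dot H_x(X_1-x)\big\}=H_x\dot B\gamma_1+O(\ep).
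\end{align*}
The derivatives of $B\gamma_0$ and $W\gamma_1$ are $\dot B\gamma_0$ and $H_x\dot B\gamma_1+\ep\dot H_xB\gamma_1$, which proves the claim.
\end{proof}

Let $\calj_N(\theta)=\partial_\theta\bbM_N(\theta)a_N=\bbA_N[\wt\partial g(\theta)-\wt\partial m(\theta)]$, a matrix with $3\times3$ blocks.

\begin{lemma}\label{l:jac}
Uniformly in $\theta\in U_N$, we have $\calj_N(\theta)+\Gamma_N(\theta^*)=\OP(b_N)$, and the blocks $(2,1)$ and $(2,3)$ of $\calj_N(\theta)$ are $\OP(\ep b_N)$.
\end{lemma}

\begin{proof}
Lemma \ref{l:center} disposes of the terms with $m$. The derivatives of $g$ are now taken with the data held fixed.

For the second row, write
\[
\ep^{-1}g_2(\theta)=C(\theta_1)^{-1}\big[\partial_2A(\theta_2),\ A(\theta_2^*)-A(\theta_2)+\mathsf e_2\big].
\]
This does not depend on $\theta_3$. Its derivatives in $\theta_1$ and $\theta_2$ are $0$ and $-\sfI_{22}(\theta)$, respectively, up to terms of the form $f(\theta)[A(\theta_2^*)-A(\theta_2)+\mathsf e_2]$. By Lemma \ref{l:noise}, the averages of such terms are $\OP(b_N)$ on $U_N$. Also $\Gamma_N(\theta)-\Gamma_N(\theta^*)=\OP(b_N)$ there. This proves both claims for the second row.

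For $l=1,3$, recall that $\beta$ does not depend on $\theta_2$, and that $\ep\partial_3\beta=-\sqrt{12}\,\partial_3H+O(\ep)$. On $U_N$, the pair $(\alpha,\beta)(\theta)$ differs from $(\alpha,\beta)(\theta^*)$ by $O(b_N)$, because $|\theta_3-\theta_3^*|\le\ep b_N$. Hence, uniformly on $U_N$,
\[
\wt\partial g_l(\theta)=\big(\partial_1g_l,\ -(\partial_\alpha g_l)\partial_2A,\ -\sqrt{12}(\partial_\beta g_l)\partial_3H\big)(z,\theta^*;B\gamma_0,W\gamma_1)+O(b_N).
\]
Given $z$, the leading term has mean $(-\sfI_{11},0,0)$ for $l=1$ and $(0,0,-\sfI_{33})$ for $l=3$. After centering, these terms are orthogonal for distinct pairs $(j,i)$, so their average is $\OP((Nn)^{-1/2})$.
\end{proof}

\subsection{CLT for $\bbM_N(\theta^*)$}

By Lemma \ref{l:var} and orthogonality between the steps,
\[
\bbM_N(\theta^*)=(Nn)^{-1/2}\sum_{j,i}\bar g^i_j+\OP(\ep).
\]
In lexicographic order, the $\bar g^i_j$ are martingale differences. The conditional covariances of the normalized terms add up to $\Gamma_N(\theta^*)$, and their fourth moments add up to at most $KL^K/(Nn)\to0$. Part (a) follows from [A3] and the martingale central limit theorem \cite[Corollary 3.1]{HH}.

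\subsection{Expansion of the likelihood ratio}

Let $\theta(t)=\theta^*+ta_Nu$. These points lie in $U_N$ for large $N$, since $|a_Nu|_*\le KN^{-1/2}$. By Lemma \ref{l:jac}, uniformly in $t\in[0,1]$,
\begin{equation}\label{shift}
\sigma(t):=u^\star\bbM_N(\theta(t))=u^\star\bbM_N(\theta^*)-t\,\Gamma[u,u]+o_P(1).
\end{equation}
Put $\Sigma(t)=\int_0^t\sigma(s)ds$ and $\Omega_M=\{\sup_t|\sigma(t)|\le M\}$. Both are functions of the sample.

For $|\varphi|\le1$, let $\varphi_t=\varphi1_{\Omega_M}e^{-\Sigma(t)}$. This function is bounded by $e^M$ and has the bounded derivative $-\sigma(t)\varphi_t$. Integration by parts in $t$ in (\ref{scoreid}) gives
\[
E_{\theta(1)}[\varphi_1]-E_{\theta^*}[\varphi_0]=\int_0^1E_{\theta(t)}\big[-\sigma(t)\varphi_t+\varphi_t\{\sigma(t)+\calr(t)\}\big]dt=\int_0^1E_{\theta(t)}[\varphi_t\calr(t)]\,dt .
\]
The right-hand side is at most $e^MKL^K\ep$ in absolute value. Take the supremum over those $\varphi$ that vanish on a $P_{\theta^*}$-null set carrying the singular part of $P_{\theta(1)}$. We obtain
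\[
E_{\theta^*}\Big[1_{\Omega_M}\Big|e^{-\Sigma(1)}\frac{dP_{\theta(1)}}{dP_{\theta^*}}-1\Big|\Big]\to0 .
\]
By (\ref{shift}) and part (a), $\limsup_NP_{\theta^*}(\Omega_M^c)\to0$ as $M\to\infty$. The log-likelihood ratio is therefore $\Sigma(1)+o_P(1)$, and integrating (\ref{shift}) proves part (b). \qed

\section{Proof of Theorem \ref{t:eff}}\label{s:peff}

We first bound the initial error. Let $c_1=c_2=1$ and $c_3=\ep$. By the definition of $\wh\theta_l^{\,0}$ and the convexity of $\Theta_l$,
\[
\bbA_N|F_l(\wh\theta^{\,0}_l)-F_l(\theta^*_l)|^2\le2c_l\,\bbA_N\big(F_l(\wh\theta^{\,0}_l)-F_l(\theta^*_l)\big)[\mathsf e_l]
\le2c_l|\wh\theta^{\,0}_l-\theta_l^*|\sup_{\theta_l}\big|\bbA_N\partial_lF_l(\theta_l)[\mathsf e_l]\big| .
\]
Condition [A4] and Lemma \ref{l:noise} give $|\wh\theta^{\,0}-\theta^*|_*=\OP(b_N^2)=o_P(b_N)$. In particular, $\wh\Gamma\to^p\Gamma$.

Let $\Psi$ be the map (\ref{newton}), and let $\mathsf E=\diag(I,\ep^{-1}I,I)$. This matrix commutes with the block diagonal matrix $\wh\Gamma$. In the coordinates $(\theta_1,\theta_2,\theta_3/\ep)$, the derivative of $\Psi$ is therefore
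\[
I+\wh\Gamma^{-1}\,\mathsf E\,\calj_N(\theta)\,\mathsf E^{-1}.
\]
Conjugation by $\mathsf E$ enlarges only the blocks $(2,1)$ and $(2,3)$, by the factor $\ep^{-1}$. By Lemma \ref{l:jac}, the derivative is $o_P(1)$ uniformly on $U_N$. Moreover, $|\Psi(\theta^*)-\theta^*|_*=O_P(N^{-1/2})=o_P(b_N)$.

With probability tending to one, $U_N$ thus contains $\wh\theta^{\,0}$, and $\Psi$ maps $U_N$ into itself with Lipschitz constant at most $1/3$ for $|\cdot|_*$. Let $\bar\theta$ be its fixed point. Then
\[
|a_N^{-1}(\wh\theta_N-\bar\theta)|\le\sqrt{Nn}\,|\wh\theta_N-\bar\theta|_*\le2b_N(Nn)^{-1/2}\to0 .
\]
By Lemma \ref{l:jac} again,
\[
0=\bbM_N(\bar\theta)=\bbM_N(\theta^*)-(\Gamma+o_P(1))\,a_N^{-1}(\bar\theta-\theta^*).
\]
This proves (a). Part (b) follows from (a), Theorem \ref{t:lan} and Le Cam's third lemma. \qed

\section{Proofs for Section \ref{s:net}}\label{s:pnet}

\subsection{Proof of Proposition \ref{p:graphon}}

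Conditions [A1] and [A2] were checked in Sections \ref{s:net} and \ref{s:setting}. For the limit we use the standard synchronous coupling \cite{Sz,BCW}. The coefficients are Lipschitz, so Picard iteration gives a unique solution of the limit equations. It has moments of all orders, and $(a,t)\mapsto\mu^a_t$ is continuous for the quadratic Wasserstein distance.

Let $\wt Z^i$ be the limit particle with label $i/N$, driven by $(Z_0^i,w^i)$. These processes are independent. For every Lipschitz function $\psi$,
\[
\sup_{i,t}E\Big|\sum_k\lambda_{ik}\psi(\wt Z^i_t,\wt Z^k_t)-\int_0^1\!\!\int\sfG(i/N,b)\,\psi(\wt Z^i_t,z')\,\mu^b_t(dz')\,db\Big|^2\to0 .
\]
Indeed, given $\wt Z^i_t$, the sum has variance at most $K/N$, and up to the term $k=i$ its mean is a Riemann sum for the integral. Taking $\psi=\psi_F$ and using Gronwall's lemma, we get $\sup_{i,t}E|Z^i_t-\wt Z^i_t|^2\to0$.

Now apply the same bound to $\psi_F(\cdot,\theta)$ and $\partial_\theta\psi_F(\cdot,\theta)$. It shows that $F^i(Z_t,\theta)$ and $\partial_\theta F^i(Z_t,\theta)$ differ from the limit coefficients at $(i/N,t,\wt Z^i_t)$ by $o_P(1)$, uniformly in $i$ and $t$. All moments are bounded. The law of large numbers for the $\wt Z^i$, together with continuity in $(a,t)$, gives the limit of $\Gamma_N(\theta^*)$.

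For [A4], write $F_l(\theta_l)-F_l(\theta_l^*)=f_l(\theta_l)(\theta_l-\theta_l^*)$, where $f_l$ is the mean of $\partial_lF_l$ over the segment from $\theta_l^*$ to $\theta_l$. By the preceding argument, $\bbA_N[f_l^\star f_l]$ converges in probability for each $\theta_l$. The convergence is uniform because the $\theta_l$-derivatives are bounded in probability.

The limit is positive definite near $\theta_l^*$, since $\sfI_{ll}\le K\,\partial_lF_l^\star\partial_lF_l$ and $\Gamma$ is positive definite. Away from $\theta_l^*$, its quadratic form at $\theta_l-\theta_l^*$ is bounded below by assumption and compactness. This gives [A4]. \qed

\subsection{Proof of Theorem \ref{t:poly}}

By Markov's inequality, for every $c>0$, the probability that some $|Z^i_t|$ with $t\le T$ exceeds $N^c$ tends to zero, uniformly in $\theta$. The same is then true for the level $R_N=N^{c_N}$, if $c_N\to0$ slowly enough.

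Let $\pi$ be a smooth function on $\bbR$, bounded together with all its derivatives and equal to the identity on $[-1,1]$. In $A^i$, $B^i$ and $H^i_0$, replace every scalar coordinate $\mathsf z$ of $z$ by $R_N\pi(\mathsf z/R_N)$. Leave the term $H_1x^i$ unchanged. The truncated system satisfies [A1] with $L=KR_N^K$. It satisfies [A2] because the truncated $A^i$, $B^i$ and $H_0^i$ are bounded by $L$. Condition (\ref{regime}) holds because $c_N\to0$ and $N^{\ep_0}h\to0$.

The two systems coincide until some $|Z^i|$ reaches $R_N$. Hence the total variation distance between their laws tends to zero, uniformly in $\theta$. Conditions [A3] and [A4] therefore pass to the truncated system, and Theorems \ref{t:lan} and \ref{t:eff} apply to it. The statements about $\bbM_N$ and $\wh\theta_N$ pass back for the same reason.

Finally, let $p_0,p_1$ and $p_0',p_1'$ be the densities of the original and truncated samples under $\theta^*$ and $\theta^*+a_Nu$, with respect to a common measure. Then $(p_0'-p_0)/p_0\to0$ and $(p_1'-p_1)/p_0\to0$ in $L^1(P_{\theta^*})$. So $p_1/p_0-p'_1/p'_0\to0$ in probability, and the LAN expansion passes back as well. \qed

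\section{Basic estimates uniform in $N$}\label{s:basic}

We use the notation of Section \ref{s:pscore}.1 and assume [A1]. Burkholder's inequality for Hilbert-valued martingales and the formula for the derivative of an It\^o integral give, for adapted $f$ and $p\ge2$,
\begin{equation}\label{bdg}
\Big\|\int_0^sf_r\,dw^i_r\Big\|_{1,p}\le K\sup_r\|f_r\|_{1,p}.
\end{equation}
The same holds with $\|\cdot\|_p$ on both sides. The constant does not depend on $N$.

\begin{lemma}\label{l:incr}
We have $\sup_{i,s}\|\,|DZ^i_s|\,\|_p\le K\ep L$ for large $N$, $X_s-x=O(\ep)$ and $Y_s-y=O(h)$. If $F$ is $A$, $B$, $H$, $H_x$ or one of their $\theta$-derivatives of order at most three, then $F(z)=O(1)$ and $F(Z_s)-F(z)=O(\ep)$.
\end{lemma}

\begin{proof}
Let $\mathsf s=\sup_{i,s}\|\,|DZ^i_s|\,\|_p$, which is finite. Differentiating (\ref{step}) and using $\sum_k\kappa_{ik}\le L$, we get $\mathsf s\le\ep L+K\ep L\,\mathsf s$. Since $\ep L\to0$, the first claim follows.

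By [A1], $|F^i(z)|\le L+\sum_k\kappa_{ik}|z^k|$ and $|F^i(z')-F^i(z)|\le\sum_k\kappa_{ik}|z'^k-z^k|$. Schur's test gives $F(z)=O(1)$. Let $\mathsf s'=(N^{-1}\sum_i\sup_s\|Z^i_s-z^i\|_p^p)^{1/p}$. Then (\ref{step}) and Schur's test give
\[
\mathsf s'\le K\ep L\langle z\rangle_p^{1/p}+KhL\,\mathsf s'.
\]
Thus $Z_s-z=O(\ep)$. It follows that $F(Z_s)-F(z)=O(\ep)$, and then $Y_s-y=h\int_0^sH(Z_r)dr=O(h)$.
\end{proof}

Call a block matrix process $c$ \emph{admissible} if $c^{ik}_s=f^{ik}(s,Z_s)$, where the matrix $\kappa'_{ik}=\sup_s|f^{ik}(s,\cdot)|_1$ has row and column sums at most $KL^K$. Products of admissible processes are admissible. So are the coefficients in (\ref{lin}), (\ref{fb1}) and (\ref{fb2}). By Lemma \ref{l:incr},
\begin{equation}\label{adm}
|c_s^{ik}|\le\kappa'_{ik}\quad\text{a.s.},\qquad \|\,|Dc^{ik}_s|\,\|_p\le K\kappa'_{ik}.
\end{equation}
An \emph{elementary operator} sends an adapted block matrix process $\Phi$ to
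\[
\int_0^s\mathsf k(s,r)\,c_r\Phi_r\,dr\qquad\text{or}\qquad\int_0^s(c_r\,dw_r)\,\Phi_r,
\]
or to one of the same expressions with $\Phi$ on the left. Here $c$ is admissible, $\mathsf k$ is deterministic with $\int_0^s|\mathsf k(s,r)|dr\le1$, and the $(i,k)$ block of $c\,dw$ is $c^{ik}$ times one coordinate of $dw^i$.

\begin{lemma}\label{l:linear}
Let $\Phi'$ and $\Phi''$ be adapted block matrix processes whose entries have finite norms $\sup_s\|\cdot\|_{1,p}$ for all $p$. Suppose that
\[
\Phi'=\Psi'+\ep\,\cali'(\Phi',\Phi''),\qquad \Phi''=\Psi''+\cali(\Phi')+\ep\,\cali''(\Phi',\Phi''),
\]
where $\cali$, $\cali'$ and $\cali''$ are sums of a bounded number of elementary operators applied to the indicated arguments. If $\Psi',\Psi''=O_S(b)$, then $\Phi',\Phi''=O_S(b)$. The same holds for vector-valued processes, with $O$ in place of $O_S$ and with coefficients acting from the left.
\end{lemma}

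\begin{proof}
Let $[\Phi]_p$ be the largest row or column sum of $(\sup_s\|\Phi^{ik}_s\|_p)$, and define $[\Phi]_{1,p}$ likewise. By (\ref{adm}),
\[
\|c^{il}\Phi^{lk}\|_p\le\kappa'_{il}\|\Phi^{lk}\|_p,\qquad
\|c^{il}\Phi^{lk}\|_{1,p}\le K\kappa'_{il}\big(\|\Phi^{lk}\|_{1,p}+\|\Phi^{lk}\|_{2p}\big),
\]
and similarly for products in the other order. Apply (\ref{bdg}) or Minkowski's inequality to each summand, and then sum over the indices. For each of the three operators, and with some $K'=KL^K\ge1$, we get
\begin{equation}\label{opbound}
[\cali\Phi]_p\le K'[\Phi]_p,\qquad[\cali\Phi]_{1,p}\le K'\big([\Phi]_{1,p}+[\Phi]_{2p}\big).
\end{equation}
Hence $\mathsf s_p=[\Phi']_p+[\Phi'']_p$ satisfies
\[
\mathsf s_p\le2K'\big([\Psi']_p+[\Psi'']_p\big)+3\ep K'^2\,\mathsf s_p .
\]
By (\ref{regime}), $\ep K'^2\to0$, so the last term can be absorbed. The same inequality holds for the norms $[\cdot]_{1,p}$, with an additional term $KL^K\mathsf s_{2p}$ that has just been bounded.

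For vectors, use $[\Phi]_p=(N^{-1}\sum_i\sup_s\|\Phi^i_s\|_p^p)^{1/p}$. Then (\ref{opbound}) follows from Schur's test, and the rest is unchanged.
\end{proof}

\begin{lemma}\label{l:basic}
\begin{description}
\item[(a)] $\ep^{-3}(Y_1-y-hH)=W\int_0^1w_sds+O(\ep)$ and $(\alpha,\beta)=(B\gamma_0,W\gamma_1)+O(\ep)$.
\item[(b)] $\eta=O(1)$ and $\eta_1=\bar\eta+O(\ep)$.
\item[(c)] $J_{0,1}^{-1}=O_S(1)$. Uniformly in $r$, the matrix $\Xi_r-\bar\Xi_r$ is the sum of an $O_S(\ep)$ matrix and a block diagonal matrix that is $O(\ep)$ as an array.
\end{description}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{l:incr} and (\ref{bdg}), $X_s-x=\ep Bw_s+O(h)$. The function $H^i$ depends on $x$ only through $x^i$, and $Y_s-y=O(h)$. Taylor's formula therefore gives
\[
H(Z_s)-H=H_x(X_s-x)+O(h)=\ep Ww_s+O(h).
\]
Insert these expansions into (\ref{step}) and (\ref{resid}).

(b) Lemma \ref{l:linear}, with $\Phi'=\eta^X$ and $\Phi''=\eta^Y$, gives $\eta=O(1)$. Substituting this into the equation of $\eta$ and using (\ref{opbound}) and Lemma \ref{l:incr}, we find
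\[
\eta^X_s=s\dot A+\dot Bw_s+O(\ep),\qquad \eta^Y_1=H_x\int_0^1\eta^X_sds+\dot H+O(\ep).
\]
This is the second claim.

(c) Write (\ref{lin}) as $dJ=\sfN_sJ\,ds+\ep(d\Lambda_s)J$, where
\[
\sfN_s=\begin{pmatrix}0&0\\H_x(Z_s)&0\end{pmatrix}
\]
and $d\Lambda$ is a sum of terms $c\,ds$ and $c\,dw$ with admissible $c$. Lemma \ref{l:linear}, applied on $[r,1]$ to the $x$-rows and the $y$-rows, gives $J_{r,\cdot}=O_S(1)$.

The inverse of $J=J_{0,\cdot}$ satisfies
\[
d(J^{-1})=J^{-1}\big(-\sfN_s\,ds-\ep\,d\Lambda_s+h\,d\langle\Lambda,\Lambda\rangle_s\big).
\]
Row $i$ of $\Lambda$ is driven by $w^i$ alone, so $\langle\Lambda,\Lambda\rangle^{ik}=\langle\Lambda^{ii},\Lambda^{ik}\rangle$, and this bracket has an admissible density. Lemma \ref{l:linear}, with the $y$-columns as $\Phi'$ and the $x$-columns as $\Phi''$, gives $J^{-1}=O_S(1)$.

Finally, $\sfN_s\sfN_t=0$ for all $s,t$. Substituting the integral equation of $J_{r,\cdot}$ once into its own $\sfN$-term and using (\ref{opbound}), we obtain $J_{r,1}=I+\int_r^1\sfN_sds+O_S(\ep)$. Therefore
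\[
\Xi_r=\begin{pmatrix}B(Z_r)\\ \int_r^1H_x(Z_s)ds\;B(Z_r)\end{pmatrix}+O_S(\ep).
\]
The first term is block diagonal, and by Lemma \ref{l:incr} it differs from $\bar\Xi_r$ by an $O(\ep)$ array.
\end{proof}

\end{document}
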